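\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[The Mean Field Equation via Borsuk--Ulam]{An Elementary Existence Proof for the Mean Field Equation on Compact Surfaces in a Doubly Supercritical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Jevnikar's theorem that the mean field equation for vortices of both signs is solvable on every compact surface when both parameters lie in $(8\pi,16\pi)$. The equation is obtained as the antipodal coincidence condition for a family of Liouville operators, and the finite-dimensional Borsuk--Ulam theorem produces a solution. The a priori bound that this requires is proved directly, from Jensen's inequality and one integration by parts. No min-max scheme, Moser--Trudinger inequality, Leray--Schauder degree or previous blow-up theorem is used.
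\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq}
-\Delta_g u = \rho_1 \left(\frac{h_1 e^u}{\int_\Sigma h_1 e^u \,dV_g} - \frac{1}{|\Sigma|}\right) - \rho_2 \left(\frac{h_2 e^{-u}}{\int_\Sigma h_2 e^{-u} \,dV_g} - \frac{1}{|\Sigma|} \right) \quad \mbox{on $\Sigma$}.
\end{equation}
Here $(\Sigma,g)$ is a compact connected orientable surface without boundary, of area $|\Sigma|$, the weights $h_1,h_2$ are smooth and positive, and $\rho_1,\rho_2>0$. The equation is unchanged when $g$ is multiplied by a constant, so we take $|\Sigma|=1$.

Problem \eqref{eq} comes from the statistical mechanics of point vortices of both signs \cite{jm,pl}. Its solutions of zero average are the critical points, among functions of zero average, of
\[
\frac12\int_\Sigma|\nabla_g u|^2\,dV_g-\rho_1\log\int_\Sigma h_1e^u\,dV_g-\rho_2\log\int_\Sigma h_2e^{-u}\,dV_g .
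\]
Ohtsuka and Suzuki \cite{os} showed that this functional is bounded below exactly when $\rho_1,\rho_2\le 8\pi$. The case in which just one parameter exceeds $8\pi$ was studied in \cite{jwyz,zhou}.

\smallskip

The range $\rho_1,\rho_2\in(8\pi,16\pi)$ was settled by Jevnikar \cite{jev1}, who adapted a min-max scheme of Malchiodi and Ruiz \cite{mr1}. That proof needs a scale-invariant improvement of the Moser--Trudinger inequality, the topology of low sublevels, Struwe's monotonicity trick, and a compactness theorem deduced from the blow-up analysis of \cite{os}. In positive genus, variational methods later covered all $\rho_1,\rho_2\notin8\pi\mathbb N$, see \cite{bjmr}.

The shortest earlier proof that we know, and the closest to ours, is also due to Jevnikar \cite{jev2}, following an idea of \cite{mr2}. It is written for $h_1=h_2$. One deforms the parameters until $\rho_1=\rho_2$, where the operator is odd and so has odd Leray--Schauder degree. The difficulty then lies in the a priori bound that makes the degree well defined, and this bound is quoted from the quantization theorem of \cite{jwyz}. For general weights it can be taken from \cite[Theorem 1.1]{jwy2}, which depends on the classification in \cite{jwy1}. In the present range it can also be taken from \cite[Theorem 2.1]{jev1}, which depends on \cite{os}. The degree itself is computed in \cite{jwy2}.

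\smallskip

Our aim is a complete proof, a priori bound included, of the following theorem of \cite{jev1}.

\begin{thm}\label{main}
Equation \eqref{eq} has a smooth solution for all $\rho_1,\rho_2\in(8\pi,16\pi)$ and all smooth positive $h_1,h_2$.
\end{thm}

We join the data $(\rho_2,h_2)$ and $(\rho_1,h_1)$ by a segment, parametrized by $t\in[-1,1]$, and let $F(u,t)$ be the corresponding Liouville nonlinearity. Then \eqref{eq} says that the map
\[
(u,t)\longmapsto -\tfrac12\Delta_g u-F(u,t)
\]
has the same value at $(u,1)$ and at $(-u,-1)$. The Borsuk--Ulam theorem, applied on spans of eigenfunctions, gives a pair of antipodal points with the same value on the boundary of the cylinder $\{\|u\|_\infty\le R,\ |t|\le1\}$. For large $R$ an a priori bound excludes the lateral boundary. The pair therefore lies on $\{t=\pm1\}$ and yields a solution. This is done in Section \ref{sec:antipodal}.

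The bound is proved in Section \ref{sec:bound}. It uses a single local formula, stated in Section \ref{sec:prelim}, which writes $u$ as a difference of two non-negative logarithmic potentials plus a term bounded in $C^1$. The formula is applied three times: to show that a concentrated mass is at least $4\pi$, to relate the two masses at a point, and to show that concentration forces $\int_\Sigma e^{u}\,dV_g$ or $\int_\Sigma e^{-u}\,dV_g$ to diverge. We never rescale the solutions or pass to a singular limit equation. We need neither the classification of entire solutions nor the Green function of $\Sigma$.

\smallskip

Several ideas are borrowed. The use of the symmetry $u\mapsto-u$ comes from \cite{jev2}, and combining Borsuk's theorem with Galerkin approximation is a classical device. The use of Jensen's inequality in Lemma \ref{small} and the divergence of $\int_\Sigma e^u\,dV_g$ go back to Brezis and Merle \cite{bm}. The threshold $4\pi$ and the identity of Lemma \ref{identity} are in \cite{os}, and the symmetrization by which we prove that identity is due to Senba, Suzuki and Ohtsuka \cite{ss,os}. That the threshold and the identity exclude simultaneous concentration below $16\pi$ was noticed in \cite{jev1}. Our contribution is the antipodal formulation, which dispenses with the degree, and the reduction of the compactness theory to the short argument of Section \ref{sec:bound}. No result of the papers just mentioned is assumed. We do not recover the further ranges of parameters treated in \cite{bjmr,jev2,jwy2}.

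\section{Notations and preliminaries}\label{sec:prelim}

Fix $\rho_1,\rho_2\in(8\pi,16\pi)$ and $h_1,h_2$. For $t\in[-1,1]$ and $u\in C^0(\Sigma)$ put
\[
\rho(t)=\frac{1+t}{2}\,\rho_1+\frac{1-t}{2}\,\rho_2,\qquad k_t=\frac{1+t}{2}\,h_1+\frac{1-t}{2}\,h_2,
\]
\[
f(u,t)=\rho(t)\,\frac{k_t\,e^u}{\int_\Sigma k_t\,e^u\,dV_g},\qquad F(u,t)=f(u,t)-\rho(t).
\]
The function $F(u,t)$ has zero average, and $\log k_t$ is bounded in $C^1(\Sigma)$ uniformly in $t$. We study the family of problems
\begin{equation}\label{family}
-\Delta_g u=F(u,t)-F(-u,-t),\qquad \int_\Sigma u\,dV_g=0 .
\end{equation}
For $t=1$ this is \eqref{eq}. If $(u,t)$ solves \eqref{family}, then so does $(-u,-t)$.

Constants denoted by $C$ or $c$ are positive, may change from line to line, and are independent of $t$ and of the solution under consideration. We write $C_s$ for a constant that may depend on a radius $s$.

\smallskip

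Apart from elliptic regularity, we use the following textbook facts.

\begin{enumerate}
\item[(a)] \emph{Borsuk--Ulam theorem} \cite{borsuk}. For every continuous map $\Phi:\mathbb S^N\to\mathbb R^N$ there is $z\in\mathbb S^N$ with $\Phi(z)=\Phi(-z)$.

\item[(b)] The operator $-\Delta_g$ is an isomorphism from the functions of zero average in $H^2(\Sigma)$ onto those in $L^2(\Sigma)$. The latter space has an orthonormal basis $(e_j)_{j\ge1}$ of smooth eigenfunctions. The embedding $H^2(\Sigma)\subset C^0(\Sigma)$ is compact.

\item[(c)] Every $p\in\Sigma$ is the origin of isothermal coordinates $x$, in which $g=e^{\phi}|dx|^2$ with $\phi$ smooth \cite{chern}. After a dilation we may assume that they are defined near $\overline B_{1/2}$, where $B_r=\{|x|<r\}$. In these coordinates $\Delta$ and $\nabla$ denote the Euclidean operators.

\item[(d)] If $a$ is smooth on $\overline B_s$, the potential $v(x)=\frac1{2\pi}\int_{B_s}\log\frac1{|x-y|}\,a(y)\,dy$ satisfies $-\Delta v=a$ in $B_s$, and $\nabla v$ is obtained by differentiating under the integral \cite[Lemmas 4.1 and 4.2]{gt}. If $\Delta w=a$ in $B_s$, then
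\[
\|w\|_{C^1(B_{s/2})}\le C_s\big(\|a\|_{L^\infty(B_s)}+\|w\|_{L^1(B_s)}\big),
\]
as one sees by applying the mean value property to the harmonic function $w+v$.
\end{enumerate}

Given a smooth solution $(u,t)$ of \eqref{family}, we set
\[
f_1=f(u,t),\qquad f_2=f(-u,-t).
\]
Both functions are positive, with integrals between $\rho_1$ and $\rho_2$. The substitution $(u,t)\mapsto(-u,-t)$ exchanges them, so each statement about $u$ and $f_1$ has a counterpart for $-u$ and $f_2$. Since $u$ has zero average, Jensen's inequality gives $\int_\Sigma e^u\,dV_g\ge1$. Hence
\begin{equation}\label{f-bound}
f_1\le \frac{C\,e^u}{\int_\Sigma e^u\,dV_g}\le C\,e^u .
\end{equation}
In isothermal coordinates we write $a_i=e^\phi f_i$, so that $f_i\,dV_g=a_i\,dx$.

\begin{lem}\label{split}
Fix isothermal coordinates and $0<s\le1/2$. For a smooth solution $(u,t)$ of \eqref{family} define
\[
v_i(x)=\frac1{2\pi}\int_{B_s}\log\frac1{|x-y|}\,a_i(y)\,dy,\qquad x\in B_s,\quad i=1,2 .
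\]
Then $v_1,v_2\ge0$ and
\[
u=v_1-v_2+w,\qquad\mbox{with}\qquad \|w\|_{C^1(B_{s/2})}\le C_s .
\]
\end{lem}

\begin{proof}
The potentials are non-negative because $|x-y|<1$, and they are bounded in $L^1(B_s)$ by Fubini's theorem. Let $\varphi$ have zero average and solve $-\Delta_g\varphi=u$. By (b) and \eqref{family},
\[
\|u\|_{L^2}^2=-\int_\Sigma\varphi\,\Delta_g u\,dV_g\le\|\varphi\|_{\infty}\|\Delta_g u\|_{L^1}\le C\|u\|_{L^2}.
\]
Thus $\|u\|_{L^2}\le C$, and $w=u-v_1+v_2$ is bounded in $L^1(B_s)$. Also $\Delta w=(\rho(t)-\rho(-t))e^\phi$ is bounded, so (d) applies.
\end{proof}

\section{A priori bound}\label{sec:bound}

This section is devoted to the following estimate.

\begin{prop}\label{bound}
There is $R>0$ such that $\|u\|_\infty<R$ for every smooth solution $(u,t)$ of \eqref{family} with $t\in[-1,1]$.
\end{prop}

Let $(u_n,t_n)$ be any sequence of smooth solutions. After passing to a subsequence, the measures $f_{i,n}\,dV_g$ converge weakly to non-negative measures $\mu_i$, and
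\begin{equation}\label{mass}
8\pi<\mu_i(\Sigma)<16\pi,\qquad i=1,2 .
\end{equation}
Recall that weak convergence gives $\limsup_n\int_A f_{i,n}\,dV_g\le\mu_i(A)$ for closed sets $A$, and $\liminf_n\int_A f_{i,n}\,dV_g\ge\mu_i(A)$ for open sets $A$. We put
\[
m_i(p)=\mu_i(\{p\}),\qquad p\in\Sigma .
\]
Two lemmas restrict these numbers. In the proofs we use isothermal coordinates centered at $p$ and omit the index $n$ from $a_i$ and $v_i$. ``Bounded'' always means bounded uniformly in $n$.

\begin{lem}\label{small}
If $m_1(p)<4\pi$, then $u_n$ is bounded above in a neighborhood of $p$. In particular $f_{1,n}$ is bounded there, and $m_1(p)=0$. The same holds for $m_2(p)$, $-u_n$ and $f_{2,n}$.
\end{lem}

\begin{proof}
Choose $s\le 1/2$ and $m$ with $\mu_1(\overline B_s)<m<4\pi$, and then $q>1$ with $qm<4\pi$. For large $n$ we have $M:=\int_{B_s}a_1\,dy\le m$. Jensen's inequality for the probability measure $a_1\,dy/M$ gives, for $x\in B_s$,
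\[
e^{qv_1(x)}\le\int_{B_s}|x-y|^{-qm/2\pi}\,\frac{a_1(y)}{M}\,dy .
\]
Since $qm/2\pi<2$, integration in $x$ shows that $e^{v_1}$ is bounded in $L^q(B_s)$. By Lemma \ref{split} we have $u_n\le v_1+C_s$ in $B_{s/2}$. So $a_1$ is bounded in $L^q(B_{s/2})$, by \eqref{f-bound}.

Now use Lemma \ref{split} with $s/2$ in place of $s$. The new potential $v_1$ is bounded by H\"older's inequality, so $u_n$ is bounded above in $B_{s/4}$. By \eqref{f-bound}, $f_{1,n}$ is bounded there, and so $\mu_1$ has no atom at $p$.
\end{proof}

\begin{lem}\label{identity}
For every $p\in\Sigma$,
\[
\big(m_1(p)-m_2(p)\big)^2=8\pi\big(m_1(p)+m_2(p)\big).
\]
\end{lem}

\begin{proof}
Fix $s\le1/2$, and set $\omega=a_1-a_2$ and $v=v_1-v_2$. By the definition of $a_i$ and Lemma \ref{split}, the vectors $\nabla\log a_1-\nabla v$ and $\nabla\log a_2+\nabla v$ are bounded by $C_s$ in $B_{s/2}$. Therefore
\begin{equation}\label{grad}
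\big|\nabla(a_1+a_2)-\omega\nabla v\big|\le C_s(a_1+a_2)\qquad\mbox{in }B_{s/2}.
\end{equation}

Fix a smooth function $\eta:\mathbb R^2\to[0,1]$, supported in $\{|x|\le2\}$ and equal to $1$ on $\{|x|\le1\}$. For $0<r<s/4$ let $X(x)=\eta(x/r)\,x$. Then $|X|\le2r$, and $X$ has a Lipschitz constant $L$ depending only on $\eta$. Integrating by parts and using \eqref{grad}, we find
\[
\int_{B_s}(a_1+a_2)\operatorname{div}X\,dx=-\int_{B_s}\omega\,X\cdot\nabla v\,dx+\mathcal E,\qquad|\mathcal E|\le C_s\,r .
\]
We insert $\nabla v(x)=-\frac1{2\pi}\int_{B_s}\frac{x-y}{|x-y|^2}\,\omega(y)\,dy$. The resulting double integral converges absolutely for each $n$, and averaging it with the one obtained by exchanging $x$ and $y$ gives
\[
\int_{B_s}(a_1+a_2)\operatorname{div}X\,dx=\frac1{4\pi}\int_{B_s}\!\int_{B_s}K(x,y)\,\omega(x)\,\omega(y)\,dx\,dy+\mathcal E,
\]
where
\[
K(x,y)=\frac{\big(X(x)-X(y)\big)\cdot(x-y)}{|x-y|^2}.
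\]
We have $\operatorname{div}X=2$ on $B_r$ and $K=1$ on $B_r\times B_r$, while $|\operatorname{div}X|\le2L$ and $|K|\le L$ everywhere. Moreover $|\omega|\le a_1+a_2$, and $a_1+a_2$ has integral less than $32\pi$. Writing $b_i=\int_{B_r}a_i\,dx$, we conclude that
\[
\Big|\,2(b_1+b_2)-\frac{(b_1-b_2)^2}{4\pi}\Big|\le C\int_{B_s\setminus B_r}(a_1+a_2)\,dx+C_s\,r,
\]
with $C$ independent of $n$, $r$ and $s$.

Let $\theta(s)=(\mu_1+\mu_2)(\overline B_s\setminus\{0\})$. As $n\to\infty$, the upper limit of the last integral is at most $\theta(s)$, and every limit point of $b_i$ lies in $[m_i(p),m_i(p)+\theta(s)]$. Hence
\[
\Big|\,2\big(m_1(p)+m_2(p)\big)-\frac{\big(m_1(p)-m_2(p)\big)^2}{4\pi}\Big|\le C\,\theta(s)+C_s\,r .
\]
Let first $r\to0$ and then $s\to0$. Since $\theta(s)\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
If the statement is false, we can choose the sequence above with $\|u_n\|_\infty\to\infty$. We reach a contradiction in three steps.

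\medskip

\noindent{\bf Step 1:} \emph{At every point $p$, the pair $(m_1(p),m_2(p))$ is $(0,0)$, $(8\pi,0)$ or $(0,8\pi)$.}

\smallskip

Put $\alpha=m_1(p)/4\pi$ and $\beta=m_2(p)/4\pi$, and assume by symmetry that $\alpha\ge\beta$. Lemma \ref{identity} reads $(\alpha-\beta)^2=2(\alpha+\beta)$. If $\beta>0$, then $1\le\beta\le\alpha<4$ by Lemma \ref{small} and \eqref{mass}. This gives the contradiction
\[
(\alpha-\beta)^2\le(\alpha-1)^2<2\alpha+2\le2(\alpha+\beta),
\]
where the strict inequality is $\alpha(\alpha-4)<1$. So $\beta=0$, and then $\alpha\in\{0,2\}$.

\medskip

\noindent{\bf Step 2:} \emph{If $m_1(p)=8\pi$ for some $p$, then $\int_\Sigma e^{u_n}\,dV_g\to\infty$.}

\smallskip

By Step 1, $m_2(p)=0$. By Lemma \ref{small} we can fix $s\le1/2$ such that $a_2$ is bounded in $B_s$. Then $v_2$ is bounded, and Lemma \ref{split} gives $u_n\ge v_1-C$ in $B_{s/2}$. Let $0<r<s/2$. For large $n$ we have $\int_{B_r}a_1\,dy\ge6\pi$, and so $v_1\ge3\log\frac1{2r}$ in $B_r$. It follows that
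\[
\liminf_{n\to\infty}\int_\Sigma e^{u_n}\,dV_g\ge c\,r^2\,r^{-3}=\frac cr,
\]
with $c>0$ independent of $r$. Now let $r\to0$.

\medskip

\noindent{\bf Step 3:} \emph{Conclusion.}

\smallskip

Suppose that $m_1(p)=8\pi$ for some $p$. For any $p'\ne p$ we have $m_1(p')<8\pi$ by \eqref{mass}, hence $m_1(p')=0$ by Step 1. By Lemma \ref{small}, $u_n$ is bounded above near $p'$. Step 2 and the first inequality in \eqref{f-bound} then show that $f_{1,n}\to0$ uniformly near $p'$. Thus $\mu_1=8\pi\delta_p$, which contradicts \eqref{mass}.

Therefore $m_1\equiv0$, and by symmetry $m_2\equiv0$. By Lemma \ref{small}, every point has a neighborhood in which $|u_n|$ is bounded. Since $\Sigma$ is compact, this contradicts $\|u_n\|_\infty\to\infty$.
\end{proof}

\section{Antipodal scheme}\label{sec:antipodal}

Let $E_N$ be the span of the eigenfunctions $e_1,\dots,e_N$ in (b), and let $P_N$ be the $L^2$-orthogonal projection onto $E_N$. With $R$ as in Proposition \ref{bound}, set
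\[
S_N=\Big\{(u,t)\in E_N\times\mathbb R\;:\;\max\big\{\|u\|_\infty/R,\ |t|\big\}=1\Big\}.
\]
This is the unit sphere of a norm on a space of dimension $N+1$. Radial projection therefore identifies it with $\mathbb S^N$ and preserves antipodal pairs.

\begin{proof}[Proof of Theorem \ref{main}]
Apply the Borsuk--Ulam theorem to the continuous map
\[
\Phi_N:S_N\to E_N,\qquad \Phi_N(u,t)=-\tfrac12\Delta_g u-P_NF(u,t).
\]
We obtain $(u_N,t_N)\in S_N$ with $\Phi_N(u_N,t_N)=\Phi_N(-u_N,-t_N)$, that is,
\begin{equation}\label{galerkin}
-\Delta_g u_N=P_N\big(F(u_N,t_N)-F(-u_N,-t_N)\big).
\end{equation}
Since $\|u_N\|_\infty\le R$, the right-hand side is bounded in $L^2(\Sigma)$. By (b), along a subsequence $t_N\to t$ and $u_N\to u$, weakly in $H^2(\Sigma)$ and uniformly. In particular $u$ has zero average and
\[
\max\big\{\|u\|_\infty/R,\ |t|\big\}=1 .
\]
The functions $F(\pm u_N,\pm t_N)$ converge uniformly to $F(\pm u,\pm t)$. The projections $P_N$ have norm one and converge strongly to the identity on $L^2$ functions of zero average. So we may pass to the limit in \eqref{galerkin}, and $(u,t)$ solves \eqref{family}. By elliptic regularity $u$ is smooth.

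Proposition \ref{bound} now gives $\|u\|_\infty<R$, and hence $|t|=1$. If $t=1$, then $u$ solves \eqref{eq}. If $t=-1$, then $-u$ solves \eqref{eq}.
\end{proof}

\begin{rem}
The orientability of $\Sigma$ was not used, so Theorem \ref{main} holds on non-orientable closed surfaces as well.
\end{rem}

\end{document}
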